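\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Analyticity near compact leaves]{Analyticity for a Class of
Non-symplectic Sums of Squares: a Proof without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bove, Derridj and Tartakoff extended Hanges' analyticity theorem for
$\partial_t^2+t^2\Delta_x+\partial_\theta^2$ to a class of sums of
squares whose angular vector fields have compact integral manifolds.
We prove their theorem without estimating high derivatives. Solutions
of an elliptic approximation extend to a fixed complex domain, and
three integrations by parts bound them there uniformly. One of the
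original commutation hypotheses is not needed. A nondegeneracy
condition at $x=0$, implicit in the original proof, is made explicit,
and we show that it cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}

Hanges \cite{Ha} discovered that the operator
\begin{equation}\label{H}
P_H=\partial_t^2+t^2\Delta_x+\partial_\theta^2,\qquad
\partial_\theta=x_1\partial_{x_2}-x_2\partial_{x_1},
\end{equation}
is analytic hypoelliptic in the sense of germs at the origin of
$\R^3$, although its characteristic variety is not symplectic. The
similar operator $\partial_t^2+t^2\partial_x^2+\partial_y^2$ of
Baouendi and Goulaouic \cite{BG} lacks this property. Bove, Derridj
and Tartakoff \cite{BDT} traced the difference to the compactness of
the orbits of $\partial_\theta$, and extended the result to the
operators \eqref{GC} below.

Their method is to insert $\phi\Lambda^{q/2}u$ in an \emph{a priori}
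estimate, where $\phi$ is an Ehrenpreis cutoff and $\Lambda$ a
Laplacian in $x$, to expand the commutators, and to iterate while
tracking the growth in $q$. Later work on related operators, such as
\cite{BT,BC}, also iterates estimates for high derivatives. Another
route to results of this kind is Sj\"ostrand's deformation of weights
for the FBI transform \cite{Sj}.

We keep the idea of \cite{BDT} of localizing with a first integral of
the angular fields and, in the spirit of \cite{Sj}, we use a weighted
estimate in the complex domain. However, we apply it directly to the
solutions of an elliptic approximation, and only once. There is no
induction on the order of derivatives, no Ehrenpreis cutoff and no
microlocal calculus.

Like \cite{BDT}, we use H\"ormander's $C^\infty$ hypoellipticity
theorem \cite{Ho67} and the analyticity of solutions of elliptic
equations with analytic data. We also use the elliptic Dirichlet
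problem and the following classical consequence of the
Cauchy--Kovalevskaya theorem (\cite{Ze}; see also \cite{BS} and
\cite[Theorem 9.4.7]{Ho}).

\medskip\noindent\textbf{Zerner's theorem.} \emph{Let $Q$ be a
differential operator with holomorphic coefficients near $w_0\in\C^n$.
Let $\phi$ be a real $C^1$ function such that the principal symbol of
$Q$ does not vanish at $(w_0,\partial\phi(w_0))$. If $F$ is holomorphic
in $\{\phi>\phi(w_0)\}$ near $w_0$ and $QF$ extends holomorphically to
a neighborhood of $w_0$, then so does $F$.}
\medskip

Let $B\subset\R^\ell_t$ be an open ball centered at $0$, or all of
$\R^\ell$, and let $U\subset\R^k_x$ be open. Let $X_1,\dots,X_k$ and
$Y_1,\dots,Y_s$ be real vector fields in the $x$ variables, with
coefficients analytic on $B\times U$. Consider
\begin{equation}\label{GC}
P=\Delta_t+|t|^2\sum_{j,h=1}^k a_{jh}X_jX_h
+\sum_{j,h=1}^s b_{jh}Y_jY_h,
\end{equation}
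where $a(t,x)$ and $b(t,x)$ are analytic, real symmetric and positive
definite. The assumptions are as follows.
\begin{enumerate}
\item[1.] At each point the $X_j$ and the $Y_j$ together span $\R^k$.
\item[2.] Each point of $U$ lies on a \emph{leaf}, that is, a compact
analytic submanifold of $U$ without boundary, possibly a point, to
which all the $Y_j$ are tangent.
\item[3.] There is $\Lambda=\sum\lambda_{jh}(x)X_jX_h$, with
$(\lambda_{jh})$ analytic and positive definite, such that each
$[\Lambda,Y_j]$ is a quadratic expression with analytic coefficients
in the fields $Y$, $\partial_t$ and $tX$.
\end{enumerate}

The compact integral manifolds of \cite{BDT} are leaves: they are
analytic because they are locally parametrized by flows of analytic
fields. In \cite{BDT} it is also required that $[\partial_t,X]$ be an
analytic combination of $Y$, $\partial_t$ and $tX$, which our proof
does not use. The spanning condition is stated there for the $X_j$
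alone, and only for $x\ne0$. Section~\ref{remarks} shows that the
theorem is false with no condition at $x=0$, and that Assumption~1
follows from the hypotheses and the \emph{a priori} estimate used in
\cite{BDT}.

\begin{theorem}\label{main}
Under Assumptions 1--3, if $u\in\mathcal D'(B\times U)$ and $Pu$ is
analytic in $B\times U$, then $u$ is analytic in $B\times U$. More
precisely, if $L_0$ is a leaf and $u$ is a distribution near
$\{0\}\times L_0$ with $Pu$ analytic, then $u$ is analytic near
$\{0\}\times L_0$.
\end{theorem}

\section{Proof for Hanges' operator \eqref{H}}\label{model}

We isolate three properties of $P_H$ and use nothing else, so that
this section applies unchanged to \eqref{GC}.

Put $n=\ell+k$, and write $p=(t,x)\in\R^n$ and $w=p+iv\in\C^n$.
Analytic functions and vector fields on $\R^n$, including the
coordinates $t$ and $x$, are extended holomorphically. If
$Z=\sum e_\alpha\partial_{w_\alpha}$, then
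$\bar Z=\sum\bar e_\alpha\partial_{\bar w_\alpha}$. For
$0<\delta\le1$ write
\begin{equation}\label{Pd}
P_\delta=P+\delta^2\Delta_x=\sum_j(Z_j^2+c_jZ_j),\qquad
\beta=(|t|^2+\delta^2)^{1/2}.
\end{equation}
The list $Z=(Z_j)$ consists of the real analytic fields
$Z_1=\partial_{t_1},Z_2,\dots,Z_N$ of $P$, followed by
$\delta\partial_{x_1},\dots,\delta\partial_{x_k}$. The $c_j$ are real
analytic and independent of $\delta$; for $P_H$ they vanish. Positive
constants $c,C$ never depend on $\delta$ or on the parameter
$\epsilon$ introduced below.

The three properties hold in a fixed complex neighborhood of a compact
analytic submanifold $L\subset\R^n$. They refer to an analytic
Riemannian metric $g$ on a real neighborhood of $L$.
\begin{enumerate}
\item[(a)] $\beta|\partial F|\le C|ZF|$ for every $C^1$ function $F$,
where $\partial F=(\partial F/\partial w_\alpha)_\alpha$.
\item[(b)] There are a function $\rho\ge0$, with
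$\rho^2=g_p(v,v)+O(|v|^3)$ smooth, and a smooth matrix $M=I+O(|v|)$,
both independent of $\delta$, such that
\[
T_j\rho^2=0,\qquad\text{where}\quad T_j=Z_j+\sum_hM_{jh}\bar Z_h .
\]
\item[(c)] The holomorphic extension $\psi$ of
$\operatorname{dist}_g(\cdot,L)^2$ satisfies $|Z\psi|\le C\beta$.
\end{enumerate}

For $P_H$ take $L=\{0\}$ and the Euclidean metric, so that
$\psi=t^2+x_1^2+x_2^2$. Then (a) and (c) are immediate. For (b) take
$\rho=|v|$ and $T_j=Z_j+\bar Z_j$, except that $t\partial_{x_\alpha}$
is assigned the field
\[
t\partial_{x_\alpha}+\bar t\partial_{\bar x_\alpha}
+(x_\alpha-\bar x_\alpha)\partial_{\bar t}.
\]
All of these annihilate
$-4\rho^2=(t-\bar t)^2+\sum(x_\alpha-\bar x_\alpha)^2$.

Now let $f=Pu$ be analytic near $L$. By H\"ormander's theorem $u$ is
smooth there, and since $P$ is real we may assume that $u$ is real. We
show that $u$ is analytic near $L$.

\subsection{The complex domain}
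Fix $\kappa>0$ and then $r_0>0$, both small, and set
\[
V=\{p:\psi(p)<2\kappa\},\qquad W=\{p+iv:\ p\in V,\ |v|<r_0\}.
\]
Thus $V$ is a smoothly bounded tubular neighborhood of $L$, $u$ is
smooth near $\overline V$, and $f$ and all the objects above are
defined near $\overline W$. Moreover $\Re\psi>\kappa$ on the part of
$\overline W$ over $\partial V$, and in polar coordinates $v=r\theta$
we have $\partial_r\rho\ge c$ for $0<r\le r_0$. Put
\[
\phi=\epsilon(\kappa-\Re\psi)-\rho,\qquad K=\{w\in W:\phi(w)\ge0\}.
\]
For small $\epsilon>0$ we have $\phi<0$ on $\partial W$, so $K$ is a
compact neighborhood of $L$ in $\C^n$, and
\begin{equation}\label{mono}
-\partial_r\phi\ge c\qquad\text{on } W\setminus\R^n .
\end{equation}
On $K$ we have $|v|\le C\epsilon$. Hence, by (b) and (c),
\begin{equation}\label{small}
\phi\le C\epsilon,\qquad |M-I|\le C\epsilon,\qquad
|T\phi|\le C\epsilon\beta\qquad\text{on }K\setminus\R^n .
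\end{equation}

\subsection{Elliptic approximation}
By (a), $P_\delta$ is elliptic on $\overline V$. So there is
$u_\delta\in C^2(\overline V)$ with $P_\delta u_\delta=f$ in $V$ and
$u_\delta=u$ on $\partial V$ \cite[Theorem 6.14]{GT}, and $u_\delta$
is analytic in $V$. We have $P_\delta(u_\delta-u)=-\delta^2\Delta_xu$
and $P_\delta t_1^2=2$. The maximum principle, applied to
$\pm(u_\delta-u)+C\delta^2t_1^2$, gives
\begin{equation}\label{conv}
\sup_V|u_\delta-u|\le C\delta^2 .
\end{equation}

\subsection{Extension to $K$}
For small $\epsilon$, the level sets of $\phi$ are noncharacteristic
for every $P_\delta$ on $K\setminus\R^n$. Indeed, let $\zeta=Z\phi$.
By (a) and \eqref{mono}, $|\zeta|\ge c\beta>0$. Since
$T\phi=\zeta+M\bar\zeta$, \eqref{small} gives
$|\zeta+\bar\zeta|\le C\epsilon|\zeta|$. Therefore
\[
\Re\sum_j\zeta_j^2\le-(1-C\epsilon)|\zeta|^2<0 .
\]

Let $G$ be the set of $p+iv\in W$ such that $u_\delta$ can be
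continued analytically along the segment from $p$ to $p+iv$. This set
is open and contains $V$, and the continuations define a holomorphic
solution of $P_\delta u_\delta=f$ on it. Suppose that the compact set
$K\setminus G$ is not empty, and let $w_0$ maximize $\phi$ on it. Then
$w_0$ is not real and $\{\phi>\phi(w_0)\}\subset G$. By Zerner's
theorem, $u_\delta$ extends from $\{\phi>\phi(w_0)\}$ to a
neighborhood of $w_0$. By \eqref{mono}, the segment $[\Re w_0,w_0)$
lies in $\{\phi>\phi(w_0)\}$. Hence $w_0\in G$, a contradiction. So
each $u_\delta$ is holomorphic near $K$.

\subsection{The uniform bound}
Norms and inner products are now those of $L^2(K,d\nu)$, where
$d\nu=\rho^{1-n}\,dp\,dv$. This measure is comparable to
$dp\,d\theta\,dr$, so
\[
R=1+\|\phi u_\delta\|+\|\phi Zu_\delta\|+\|\beta u_\delta\|
\]
is finite. We bound the three norms in turn.

If $\Phi$ is Lipschitz with compact support in $W$, then
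\[
\int(T_j\Phi+\Phi\operatorname{div}T_j)\,d\nu=0 .
\]
Indeed, by (b) this holds for the smooth density
$(\rho^2+\eta)^{(1-n)/2}$, and we let $\eta\downarrow0$ by dominated
convergence. Let $F$ be holomorphic near $K$, and take
$\Phi=\phi^2F\bar u_\delta$ on $K$ and $\Phi=0$ elsewhere. Since
$T_jF=Z_jF$ and $T_j\bar u_\delta=\sum_hM_{jh}\overline{Z_hu_\delta}$,
we obtain from \eqref{small}
\begin{equation}\label{parts}
\bigl|\langle\phi Z_jF,\phi u_\delta\rangle
+\langle\phi F,\phi Z_ju_\delta\rangle\bigr|
\le C\|\phi F\|\bigl(\epsilon R+\|\phi u_\delta\|\bigr).
\end{equation}

First take $j=1$ and $F=t_1u_\delta$. Then
$Z_1F=u_\delta+t_1Z_1u_\delta$, and
$\|\phi t_1u_\delta\|\le C\epsilon R$ by \eqref{small}. Hence
\begin{equation}\label{e1}
\|\phi u_\delta\|^2\le CR\,\|\phi t_1u_\delta\|\le C\epsilon R^2 .
\end{equation}

Next take $F=Z_ju_\delta$ and sum over $j$. The equation
$\sum Z_j^2u_\delta=f-\sum c_jZ_ju_\delta$ gives
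$\|\phi\sum Z_j^2u_\delta\|\le CR$. Hence
\begin{equation}\label{e2}
\|\phi Zu_\delta\|^2\le CR\bigl(\epsilon R+\|\phi u_\delta\|\bigr)
\le C\epsilon^{1/2}R^2 .
\end{equation}

Finally, by \eqref{mono}, $K$ is made up of segments
$\{p+ir\theta:0\le r\le r_1\}$ with $\phi=0$ at $r=r_1(p,\theta)$. On
each of them
\begin{align*}
c\int_0^{r_1}|\beta u_\delta|^2\,dr
&\le-\int_0^{r_1}(\partial_r\phi)\,|\beta u_\delta|^2\,dr\\
&=\bigl(\phi|\beta u_\delta|^2\bigr)(p)
+\int_0^{r_1}\phi\,\partial_r|\beta u_\delta|^2\,dr .
\end{align*}
The term at the real point $p$ is bounded by \eqref{conv}, and
$|\partial_r(\beta u_\delta)|\le|u_\delta|+C|Zu_\delta|$ by (a).
Integration in $p$ and $\theta$ gives
\begin{equation}\label{e3}
\|\beta u_\delta\|^2
\le C+CR\bigl(\|\phi u_\delta\|+\|\phi Zu_\delta\|\bigr)
\le C+C\epsilon^{1/4}R^2 .
\end{equation}

Adding \eqref{e1}--\eqref{e3} yields $R^2\le C+C\epsilon^{1/4}R^2$.
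Fix $\epsilon$ small. Then $R$ is bounded independently of $\delta$,
so the holomorphic functions $u_\delta$ are bounded in
$L^2_{\rm loc}(\{\phi>0\})$. By Montel's theorem they converge, along
a sequence $\delta\to0$, to a holomorphic function on $\{\phi>0\}$. By
\eqref{conv} this function equals $u$ at real points. Thus $u$ is
analytic near $L$. \qed

\section{Proof for the general operator \eqref{GC}}

Let $L_0$ be a leaf and $L=\{0\}\times L_0$. We verify (a), (b) and
(c).

\subsection{Property (a)}
The matrices $a^{1/2}$ and $b^{1/2}$ are analytic. So \eqref{Pd} holds
if $Z_1,\dots,Z_N$ are the fields $\partial_{t_m}$, $t_m(a^{1/2}X)_j$
and $(b^{1/2}Y)_j$. By Assumption~1 the matrix
$\sum X_j\otimes X_j+\sum Y_j\otimes Y_j$ is invertible, so each
$\partial_{x_\alpha}$ is an analytic combination of the $X_j$ and
$Y_j$. Hence $Z_1,\dots,Z_N$ generate the same module over the
analytic functions as
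\begin{equation}\label{gen}
\partial_{t_m},\qquad t_m\partial_{x_\alpha},\qquad Y_j .
\end{equation}
This proves (a). It also shows that $P$ satisfies H\"ormander's
bracket condition and is elliptic for $t\ne0$.

\subsection{The metric}
Let $(\tau,\xi)$ be dual to $(t,x)$, and let $z_j$ and $y_j$ be the
linear forms in $(\tau,\xi)$ defined by $Z_j$ and $Y_j$. Put
\[
q(t,x,\xi)=\sum\lambda_{jh}\,(X_j\cdot\xi)(X_h\cdot\xi)+\sum y_j^2,
\qquad H=|\tau|^2+q(0,x,\xi).
\]
By Assumption~1, $H$ is the dual form of an analytic Riemannian metric
$g$. We claim that the Poisson brackets satisfy
\begin{equation}\label{ideal}
\{H,z_j\}=\sum_hA_{jh}z_h,
\end{equation}
with $A$ analytic in $(t,x)$, linear in $(\tau,\xi)$ and independent
of $\delta$.

Let $\mathcal I$ be the set of sums $\sum_{h\le N}A_hz_h$ with such
coefficients. By \eqref{gen}, $\mathcal I$ contains every analytic
quadratic form in $\xi$ that vanishes at $t=0$. To see that
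$\{H,z_j\}\in\mathcal I$ for $j\le N$, it suffices by Leibniz' rule to
test the generators \eqref{gen}:
\begin{gather*}
\{H,\tau_m\}=0,\qquad
\{H,t_m\xi_\alpha\}=2\tau_m\xi_\alpha-t_m\partial_{x_\alpha}H,\\
\{H,y_j\}=2\tau\cdot\partial_ty_j+\{q|_{t=0}-q,\,y_j\}+\{q,y_j\}.
\end{gather*}
Here $\{q,y_j\}\in\mathcal I$ by Assumption~3. Every other term either
contains a factor $\tau_m$ or is a quadratic form in $\xi$ vanishing
at $t=0$. For the remaining fields,
$\{H,\delta\xi_\alpha\}=-\delta\partial_{x_\alpha}H$ is a combination
of $\delta\xi_1,\dots,\delta\xi_k$. This proves \eqref{ideal}, with
$A$ block diagonal for the splitting $j\le N$, $j>N$.

Let $p,p'$ be close to each other and to $L$. Let
$\gamma:[0,1]\to T^*\R^n$ be the Hamilton curve of $H/2$ over the
short geodesic from $p'$ to $p$. By the inverse function theorem for
the exponential map, $\gamma$ and
$D(p,p')=\operatorname{dist}_g(p,p')^2$ are analytic in $(p,p')$.
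Along $\gamma$, \eqref{ideal} is a linear differential system for
$z=(z_j)$. Its fundamental matrix gives
\begin{equation}\label{transport}
z(\gamma(1))=\mathcal M(p,p')\,z(\gamma(0)),
\end{equation}
where $\mathcal M$ is analytic, block diagonal and independent of
$\delta$. Also $\mathcal M(p,p)=I$, because $A$ vanishes on the zero
section. This use of \eqref{ideal} is known from the theory of
singular Riemannian foliations; see \cite{NS}.

\subsection{Property (b)}
By the first variation formula, $d_pD=2\gamma(1)$ and
$d_{p'}D=-2\gamma(0)$. Thus \eqref{transport} reads
\begin{equation}\label{dist}
Z_j^{(p)}D+\sum_h\mathcal M_{jh}(p,p')\,Z_h^{(p')}D=0,
\end{equation}
where the superscript shows the variable on which a field acts. Extend
this identity holomorphically and put
\[
\rho^2(w)=-\tfrac14D(w,\bar w),\qquad M(w)=\mathcal M(w,\bar w).
\]
This $\rho$ is the Grauert tube function of \cite{GS,LS}. Since $D$ is
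real on real points and symmetric, $\rho^2$ is real. The expansion
$D(p,p')=g_p(p-p',p-p')+O(|p-p'|^3)$ gives $\rho^2=g_p(v,v)+O(|v|^3)$,
and $\mathcal M(p,p)=I$ gives $M=I+O(|v|)$. At $(w,\bar w)$, the
identity \eqref{dist} says exactly that $T_j\rho^2=0$.

\subsection{Property (c)}
The function $\psi=\operatorname{dist}_g(\cdot,L)^2$ is analytic near
$L$, because the normal exponential map is an analytic diffeomorphism
there. Let $p\in\{t=0\}$ be near $L$, and let $p'$ be the point of $L$
nearest to $p$. Then $d\psi(p)=2\gamma(1)$, and $\gamma(0)$ is
conormal to $L$. Along $\gamma$ the velocity $\dot t=\tau$ is
constant, and $t=0$ at both ends, so $\tau=0$. Hence the symbols of
all the fields \eqref{gen} vanish at $\gamma(0)$. By
\eqref{transport}, $Z_j\psi(p)=0$ for $j\le N$.

The holomorphic functions $Z_j\psi$, $j\le N$, therefore vanish on
$\{t=0\}$ and are $O(|t|)$ in a complex neighborhood of $L$. For $j>N$
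we have $Z_j\psi=O(\delta)$. This proves (c).

Section~\ref{model} now shows that $u$ is analytic near $L$, which is
the second assertion of Theorem~\ref{main}. The first follows, because
the leaves cover $U$ and $P$ is elliptic for $t\neq0$. \qed

\section{Remarks on the hypotheses and on Treves' conjecture}
\label{remarks}

Some condition at $x=0$ is necessary. Take $\ell=1$, let $U$ be a disc
centered at $0\in\R^2$, and put
\[
X_1=|x|^2(x_1\partial_{x_1}+x_2\partial_{x_2}),\qquad
X_2=Y_1=\partial_\theta,\qquad \Lambda=X_1^2+X_2^2 .
\]
These fields commute with each other and with $\partial_t$, and
$X_1,X_2$ span for $x\ne0$. If $h\not\equiv0$ solves $h''+4t^2h=0$,
then $\partial_t^2+t^2\Lambda+Y_1^2$ annihilates the smooth,
non-analytic function $h(t)e^{-1/|x|^2}$.

Such examples are tacitly excluded in \cite{BDT}, where the proof
starts from an estimate that includes
\begin{equation}\label{sub}
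\|F\|_{1/2}^2\le C\bigl(|\langle PF,F\rangle|+\|F\|^2\bigr)
\end{equation}
for test functions $F$, with the usual norms on $\R^n$. We check that
\eqref{sub} and the hypotheses of \cite{BDT} imply Assumption~1.

Suppose that $\xi\ne0$ annihilates all the $X_j$ and $Y_j$ at some
point $(t_0,0)$. Then $\xi$ is conormal to the integral manifold $L_0$
through $0$, whose tangent spaces are spanned by the $Y_j$. By the
hypothesis on $[\partial_t,X]$, the functions $X_j(t,0)\cdot\xi$
satisfy a homogeneous linear differential system in $t$, so they also
vanish at $t=0$.

If $L_0\ne\{0\}$, choose $j$ with $Y_j(0,0)\ne0$ and follow the
Hamilton curve of $y_j|_{t=0}$ from $(0,\xi)$. It stays conormal to
$L_0$, so by Assumption~3 the symbol of $\Lambda$ stays zero on it.
This is impossible, since the curve reaches points $x\neq0$, where the
$X_j$ span.

Hence $L_0=\{0\}$ and $Y_j=O(|x|)$. Take
$F=e^{i\mu^3x\cdot\xi}\chi(\mu t,\mu^2x)$, where
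$0\ne\chi\in C_0^\infty$ and $\mu\to\infty$. Then
$\|Z_jF\|\le C\mu\|F\|$ for $j\le N$, so the right side of \eqref{sub}
is at most $C\mu^2\|F\|^2$. The left side is at least
$c\mu^3\|F\|^2$, so \eqref{sub} fails. Even in this degenerate case,
Theorem~\ref{main} applies to $U\setminus\{0\}$ and gives analyticity
for $x\ne0$.

Finally, the proof shows where the geometry of the leaves enters. The
Baouendi--Goulaouic operator has properties (a) and (b). Property (c)
would force $\partial_y\psi=0$ on $\{t=0\}$, which is incompatible
with compact sublevel sets of $\psi$. For $P_H$, in the same way, the
argument applies to neighborhoods of whole orbits of
$\partial_\theta$, and not to small neighborhoods of a point $(0,x)$
with $x\ne0$. Treves' conjecture \cite{Tr} concerns analyticity on
arbitrary open sets, so, as noted in \cite{BDT}, the theorem does not
conflict with it.

\end{document}
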